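\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{nolistsep,noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ex}{ex}

\title{Optimal local demands in fractional coloring:\\ a sharp conversion theorem and graphs without large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fractional coloring with local demands is a random independent set that contains each vertex with a prescribed probability. Kelly and Postle proved that a bound of the form $\Delta/r$ on the fractional chromatic number can be converted into local demands of about $r/(2e\,d(v)\log r)$. We replace $2e$ with $1$ and show that no further improvement is possible.

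We then remove the logarithmic loss entirely for graphs without large cliques. If $a\in(0,1)$ and every clique containing a vertex $v$ has size at most $d(v)^a$, then the demands $(\lceil 1/a\rceil-o(1))/d(v)$ can be met, and the constant is best possible whenever $1/a$ is not an integer. This solves a problem of Kelly and Postle in a sharp form. We also obtain demands of the optimal order $\log d(v)/(d(v)\log\omega(v))$ whenever the local clique number $\omega(v)$ is at least $\exp((\log\log d(v))^3)$.
\end{abstract}

\section{Introduction}

Let $G$ be a graph. For a vertex $v$, we write $N(v)$ for its neighborhood, $d(v)$ for its degree, and $\omega(v)$ for the size of a largest clique containing it. A \textit{demand function} is a map $f:V(G)\to[0,1]$, and an \textit{$f$-coloring} is a random independent set that contains each vertex $v$ with probability at least $f(v)$. By discarding vertices at random, we can make these probabilities exact. The \textit{fractional chromatic number} $\chi_f(G)$ is the least $k$ for which the constant demand $1/k$ can be met.

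Kelly and Postle~\cite{KP} initiated the study of demands that depend on $d(v)$ and $\omega(v)$. An $f$-coloring bounds $\chi_f(G)$ from above and also gives the degree-sequence bound $\alpha(G)\geq\sum_v f(v)$. Their main tool converts bounds on $\chi_f$ into local demands, at the price of a logarithmic factor. It is natural to ask how much a general conversion must lose, and whether the loss is real in its applications. We prove the following.
\begin{itemize}
\item The logarithm in the conversion theorem is necessary, and the optimal leading constant is $1$ (Theorem~\ref{conversion} and Proposition~\ref{conversion tight}).
\item When cliques have size at most a fixed power of the degree, there is no loss at all, and the optimal demands are those dictated by off-diagonal Ramsey graphs (Theorem~\ref{exact}).
\item For much smaller cliques, the loss is at most an absolute constant (Theorem~\ref{uniform}).
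\end{itemize}
Section~\ref{results} states these results and compares them with earlier work.

\subsection{Notation and two tools}

Logarithms are natural, and $t_+=\max\{t,0\}$. For a nonnegative vector $x$ indexed by $V(G)$, let $x(S)=\sum_{v\in S}x_v$, let $|x|=x(V(G))$, and let $e(x)=\sum_{uv\in E(G)}x_ux_v$. For a set $S$, let $e(S)$ be the number of edges it spans and let $N(S)=\bigcup_{v\in S}N(v)$. The largest $w$-weight of an independent set is $\alpha_w(G)$.

\begin{proposition}[LP duality; see~\cite{DSV} and {\cite[Proposition~1.4]{KP}}]\label{duality}
A graph $G$ has an $f$-coloring if and only if $\alpha_w(G)\geq\sum_v w_vf(v)$ for every positive vector $w$.
\end{proposition}

\begin{theorem}[Motzkin and Straus~\cite{MoS}]\label{MS}
If $x\geq0$ is supported on a set with no clique of size greater than $\omega$, then $|x|^2\leq\omega\sum x_ux_v$, where the sum is over the ordered pairs $(u,v)$ of equal or nonadjacent vertices.
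\end{theorem}

\section{Results and conjectures}\label{results}

\subsection{From constant demands to local demands}

Let $G_{\leq t}$ be the subgraph of $G$ induced by the vertices of degree at most $t$. Suppose that $\chi_f(G_{\leq t})\leq t/r(t)$ for all large $t$, where $r$ is nondecreasing and $r(tr(t))=o(r(t)\log r(tr(t)))$. Kelly and Postle~\cite[Theorem~2.7]{KP} proved that a vertex of large degree $d$ may then demand $(2e+o(1))^{-1}r(d)/(d\log r(d\,r(d)))$. Their assumption on $r$ implies that
\begin{equation}\label{growth}
r(t)\to\infty\qquad\text{and}\qquad\log r(tr(t))=(1+o(1))\log r(t).
\end{equation}
Assuming only~\eqref{growth}, we gain a factor of $2e$.

\begin{theorem}[Sharp Conversion]\label{conversion}
Let $r:[1,\infty)\to(1,\infty)$ be nondecreasing and satisfy~\eqref{growth}. For all $\eps>0$ and $t_0\geq1$ there is $\delta>0$ with the following property. If $G$ has no isolated vertices, $\chi_f(G_{\leq t})\leq t/r(t)$ for all $t\geq t_0$, and
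\[
f(v)\leq\min\left\{(1-\eps)\frac{r(d(v))}{d(v)\log r(d(v))},\ \delta\right\}
\]
for every vertex $v$, then $G$ has an $f$-coloring.
\end{theorem}

\begin{proposition}\label{conversion tight}
If in addition $t/r(t)$ is eventually nondecreasing and tends to infinity, then Theorem~\ref{conversion} is false with $1+\eps$ in place of $1-\eps$.
\end{proposition}

Both statements are proved in Section~\ref{conversion section}. They show that even an optimal bound on $\chi_f$, fed into a conversion of this kind, falls short of the corresponding local demands by a logarithmic factor.

\subsection{Cliques of polynomial size}

Kelly and Postle gave three applications of their theorem. For triangle-free graphs, the loss was removed by Martinsson and Steiner~\cite{MaS}. For $K_s$-free graphs, it was removed by Davies, Dhawan, Methuku, Nguyen, and Seo~\cite{DDMNS}, who obtained demands of order $\log d(v)/(s\,d(v))$ by building on OpenAI's proof~\cite{OAI} of the Ajtai--Erd\H os--Koml\'os--Szemer\'edi conjecture. That bound gives nothing beyond the greedy demands $1/(d(v)+1)$ once $s$ is much larger than $\log d(v)$.

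The third application concerns larger cliques. Bonamy, Kelly, Nelson, and Postle~\cite{BKNP} proved that $\chi(G)\leq\Delta/c$ if $\omega(G)\leq\Delta^{1/(72c)^2}$ and the maximum degree $\Delta$ is large. From this, Kelly and Postle~\cite[Theorem~2.6]{KP} obtained the demands $c/d(v)$ when $\omega(v)\leq d(v)^{1/(432c\log c)^2}$. They asked whether an exponent of order $1/c$ suffices. We determine the exponent, and we allow $c$ to vary from vertex to vertex.

\begin{theorem}[Local Fractional Erd\H os--Szekeres]\label{exact}
For every $\eps>0$ and $k\in\mathbb N$ there is $d_0$ with the following property. Let $G$ have minimum degree at least $d_0$, and let $c:V(G)\to\{1,\dots,k\}$. If
\[
\omega(v)^{c(v)-1}\leq d(v)^{1-\eps}\qquad\text{and}\qquad f(v)\leq\frac{c(v)-\eps}{d(v)}
\]
for every vertex $v$, then $G$ has an $f$-coloring.
\end{theorem}

\begin{corollary}\label{power}
Fix $a\in(0,1)$. If $\omega(v)\leq d(v)^a$ for every $v\in V(G)$, then $G$ has an $f$-coloring with $f(v)=(\lceil1/a\rceil-o(1))/d(v)$, where $o(1)\to0$ as the minimum degree grows. If $1/a$ is not an integer, then $\lceil1/a\rceil$ cannot be replaced by a larger constant.
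\end{corollary}
\begin{proof}
Let $c=\lceil1/a\rceil$. Since $a(c-1)<1$, Theorem~\ref{exact} applies. Now suppose that $a>1/c$. Brada\v c~\cite{Bra} proved that the Ramsey number $R(s,t)$ is $t^{s-1-o(1)}$ for every fixed $s\geq3$. Hence there are $n$-vertex graphs with $\alpha\leq c$ and $\omega\leq n^{1/c+o(1)}$. In such a graph each vertex has fewer than $R(c,\omega+1)\leq(\omega+1)^{c-1}=o(n)$ nonneighbors, so $\omega(v)\leq d(v)^a$. The demands $c'/d(v)$ sum to at least $c'$, so they can be met only if $c'\leq c$.
\end{proof}

\subsection{Smaller cliques}

In Theorem~\ref{exact}, the gain over the greedy demands is bounded in advance. The next theorem lets it grow with the degree.

\begin{theorem}\label{uniform}
There is an absolute constant $c_0>0$ such that if $G$ has minimum degree at least three and
\[
f(v)\leq\frac{c_0\log d(v)}{d(v)\left(\log\omega(v)+(\log\log d(v))^3\right)}
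\]
for every vertex $v$, then $G$ has an $f$-coloring.
\end{theorem}

In particular, there is an absolute constant $C$ such that for all $c\geq3$, the demands $c/d(v)$ can be met whenever $\max\{\omega(v),e^{(\log c)^3}\}\leq d(v)^{1/(Cc)}$ for all $v$. For large $c$ this contains~\cite[Theorem~2.6]{KP}.

The order of magnitude is optimal when $\log\omega(v)\geq(\log\log d(v))^3$. Indeed, for $(\log n)^3\leq\omega\leq n$, a union bound shows that the random graph $G(n,1-\omega^{-1/2})$ typically has clique number at most $\omega$ and independence number $O(\log n/\log\omega)$. Theorem~\ref{uniform} improves on~\cite{DDMNS} once the clique number exceeds a constant multiple of $(\log\log d(v))^3$, and it is weaker for bounded clique number. We were unable to remove the term $(\log\log d(v))^3$, and we leave the common generalization open.

\begin{conjecture}
Theorem~\ref{uniform} holds for the demands $c_0\log d(v)/(d(v)\log\omega(v))$.
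\end{conjecture}

\subsection{Methods}

By Proposition~\ref{duality}, we must find heavy independent sets, and the difficulty lies in the edges between vertices of different weights. In both Theorems~\ref{exact} and~\ref{uniform}, we choose the independent set together with a random sample of the vertices that are still available. The weight of the sample records how valuable these vertices are. Given the sample, the chosen vertices interact only in pairs, so Theorem~\ref{MS} applies.

Sections~\ref{conversion section} and~\ref{reduction section} refine the ladders of Kelly and Postle. Optimizing a potential made of an entropy term and an edge term is an idea from~\cite{Dav,OAI,DDMNS}, and scaling by square roots of the weights also appears in~\cite{DDMNS}. Our use of the available vertices was suggested by the exchange argument of Erd\H os and Szemer\'edi~\cite{ES}. For dense regular graphs without weights, Theorem~\ref{exact} is closely related to the Ramsey--Tur\'an phase transitions studied in~\cite{BHS}.

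\section{The conversion theorem}\label{conversion section}

In this section we prove Theorem~\ref{conversion} and Proposition~\ref{conversion tight}. We use a single ladder whose rungs are placed at random.

\begin{proof}[Proof of Theorem~\ref{conversion}]
We may assume $\eps\leq1/4$, and it suffices to obtain the factor $1-3\eps$. Applying~\eqref{growth} twice, choose $t_1\geq t_0$ so that $r(tr(t)^2)\leq r(t)^{1+\eps/2}$ and $r(t)^{-\eps/2}\leq\eps$ for all $t\geq t_1$. Let
\[
g(t)=\int_{t_1}^t\frac{ds}{(1+\eps)s\log r(s)}.
\]
Then $g(tr(t)^{1+\eps})\leq g(t)+1\leq g(tr(t)^2)$, and in particular $g$ is unbounded. Choose $\xi\in[0,1)$ uniformly. For $i\geq0$, let $T_i=g^{-1}(\xi+i)$ and $p_i=r(T_i)/T_i$. We have $T_ir(T_i)^{1+\eps}\leq T_{i+1}\leq T_ir(T_i)^2$, so $p_{i+1}\leq\eps/T_i$. Hence $p_j\leq\eps/T_i$ for all $j>i$.

Put each vertex $v$ in the set $V_i$ for the least $i$ with $d(v)\leq T_i$. Given $\xi$, independently choose independent sets $I_i\subseteq V_i$ containing each vertex of $V_i$ with probability exactly $p_i$. Let $I$ consist of the vertices of each $I_i$ that have no neighbor in $\bigcup_{j>i}I_j$. Then $I$ is independent, and given $\xi$, it contains each $v\in V_i$ with probability at least $(1-\eps)p_i$.

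If $d(v)<t_1$, this probability is at least $\delta:=(1-\eps)/(t_1r(t_1)^2)$. If $d=d(v)\geq t_1$ and $T$ is the least $T_i\geq d$, then $g(T)$ is uniform on $[g(d),g(d)+1)$. Since $r(d)\geq1/\eps$ and $x/\log x$ increases for $x\geq e$,
\[
\PP[v\in I]\geq(1-\eps)\int_d^{d/\eps}\frac{r(t)}{t}\cdot\frac{dt}{(1+\eps)t\log r(t)}\geq\frac{(1-\eps)^2}{1+\eps}\cdot\frac{r(d)}{d\log r(d)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conversion tight}]
Let $n$ be large. For $1\leq j\leq n$, let $d_j$ be the least integer $t\geq n$ with $t/r(t)\geq j$. Form $G$ from a clique $v_1,\dots,v_n$ by attaching leaves so that $d(v_j)=d_j$. The graph $G_{\leq t}$ contains at most $t/r(t)$ vertices of the clique, so $\chi_f(G_{\leq t})\leq\max\{2,t/r(t)\}$.

By~\eqref{growth}, we have $d_j\leq nr(n)^2$ and $\log r(d_j)=(1+o(1))\log r(n)$. If $j>n/r(n)$, then the minimality of $d_j$ gives $r(d_j)/d_j\geq(1-1/n)/j$. Therefore
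\[
\sum_{j=1}^n\frac{r(d_j)}{d_j\log r(d_j)}\geq\frac{1-o(1)}{\log r(n)}\sum_{n/r(n)<j\leq n}\frac1j=1-o(1),
\]
and each term on the left is $o(1)$. The result follows, since feasible demands on a clique sum to at most one.
\end{proof}

\section{Comparable degrees and weights}\label{reduction section}

In this section we show that it is enough to treat sets on which neither the degrees nor the weights vary too much.

\begin{lemma}\label{reduction}
Let $0<\eps\leq1/10$ and $k\geq1$, and put $R=k/\eps^2$, $m=\lceil1/\eps\rceil$, and $M=R^{m^2}$. Let $G$ have no isolated vertices, and let $f(v)\leq k/d(v)$ for all $v$. Suppose that $\alpha_w(G[U])\geq\sum_{v\in U}w_vf(v)$ whenever $f$ and $w$ are positive on $U$ and each of $d$ and $w$ varies by a factor of at most $M$ on $U$. Then $G$ has a $(1-5\eps)f$-coloring.
\end{lemma}
\begin{proof}
Fix a positive vector $w$, let $\mu_v=w_vf(v)$, and discard the vertices with $f(v)=0$. Classify the vertices by $\lfloor\log_Rd(v)\rfloor$ modulo $m$ and discard the class of least $\mu$-weight. Do the same for $\lfloor\log_{R^m}w_v\rfloor$. This costs at most $2\eps|\mu|$. The remaining vertices split into blocks such that degrees differ by a factor of at most $R^{m-1}$ within a block and at least $R$ between blocks. Each block splits into cells such that weights differ by a factor of at most $M$ within a cell and at least $R^m$ between cells.

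Order the blocks by decreasing degree and the cells of each block by decreasing weight. Let $N^+(u)$ be the set of neighbors of $u$ in later cells. For $v\in N^+(u)$, the product $f(u)\mu_v$ is at most $\eps^2\mu_v/d(v)$ if $u$ and $v$ are in different blocks, and at most $\eps^2\mu_u/d(u)$ otherwise. Thus $\sum_uf(u)\mu(N^+(u))\leq2\eps^2|\mu|$. We may therefore discard every $u$ with $\mu(N^+(u))>\eps w_u$ at a further cost of at most $2\eps|\mu|$.

Now go through the cells in order, and apply the hypothesis to the remaining vertices of the cell that have no neighbor chosen so far. The resulting independent set $I$ satisfies $w(I)\geq(1-4\eps)|\mu|-\eps w(I)$, so Proposition~\ref{duality} completes the proof.
\end{proof}

\section{Cliques of polynomial size}\label{exact section}

In this section we prove Theorem~\ref{exact}, which reduces to the following statement.

\begin{proposition}\label{cell}
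Let $0<\eps\leq1/10$ and $k,M\geq1$, and let $d$ be sufficiently large. Suppose that each vertex $v$ of a graph $G$ is given a number $d_v\in[d,Md]$ that is at least its degree, a weight $w_v\in[1,M]$, and a positive integer $c_v\leq k$ with $\omega(v)^{c_v-1}\leq d^{1-\eps}$. Then $\alpha_w(G)\geq(1-7\eps)\sum_vw_vc_v/d_v$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{exact}]
Assume $\eps\leq1$, and let $\eps'=\eps/(12k)$. We apply Lemma~\ref{reduction} with $\eps'$ to the demands $(1-7\eps')c(v)/d(v)$. If $d$ is the least degree in $G$ of a vertex of $U$, then $\omega(v)^{c(v)-1}\leq(Md)^{1-\eps}\leq d^{1-\eps'}$ on $U$. So Proposition~\ref{cell}, applied to $G[U]$ with $d_v=d(v)$, verifies the hypothesis of the lemma.
\end{proof}

It remains to prove Proposition~\ref{cell}. Round the weights down to powers of $1+\eps$, and partition $V=V(G)$ into \textit{classes} $P_1,\dots,P_m$ according to the pair $(w_v,c_v)$. Let
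\[
\gamma_v=\sqrt{w_vc_v},\qquad W=\sum_v\gamma_v^2/d_v,\qquad\Gamma=kM,
\]
so that $w_v,\gamma_v\in[1,\Gamma]$. It suffices to show that $\alpha_w(G)\geq(1-6\eps)W$. By taking disjoint copies of $G$, we may assume $W\geq d$. We use the constants
\[
\sigma=\frac{\eps^2}{100\Gamma},\qquad\Lambda=\frac{10\Gamma^2}{\eps},\qquad C=e^{\Lambda\Gamma/\sigma},\qquad\Lambda'=\frac{160\Gamma\Lambda^2C(4+\Lambda C)}{\eps^2}.
\]
We then take $\tau>0$ sufficiently small, and finally $d$ sufficiently large. The constants implicit in $O(\cdot)$ depend only on $\eps$, $k$, and $M$. In particular, they do not depend on $\tau$.

Call an edge \textit{soft} if its ends lie in the same class and have at least $d/\log d$ common neighbors, and \textit{hard} otherwise. Let $A$ and $H$ be the adjacency matrices of $G$ and of the hard edges, and let $B_z$ be the set of vertices joined to $z$ by a hard edge. We will build many heavy sets that span no hard edge, and then show that a suitable random choice among them spans few soft edges.

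\subsection{Spreading out the hard edges}

We first find a weighting in which no two sets of substantial weight are almost completely joined by hard edges.

\begin{lemma}\label{spread}
There is a vector $p\geq0$ such that
\begin{enumerate}[(a)]
\item $\gamma\cdot p\geq(1-2\eps)W$, and $p_v\leq\Gamma e^{\Gamma/\tau}/d$ for all $v$,
\item $p(N(v))\leq\gamma_v$ whenever $p_v>0$, and
\item $(1+\eps)x^THy\leq|x||y|+m\tau(|x|+|y|)$ whenever $0\leq x,y\leq p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=A+\eps H$, $\bar p_v=\gamma_v/d_v$, and $\rho(t)=(1+t)\log(1+t)-t$. Let $p\geq0$ maximize
\[
F(x)=\gamma\cdot x-\tfrac12x^TKx-\tau\sum_v\bar p_v\,\rho(x_v/\bar p_v).
\]
The maximum exists because $\rho$ is superlinear. If $p_v>0$, then
\begin{equation}\label{stationary}
(Kp)_v+\tau\log(1+p_v/\bar p_v)=\gamma_v,
\end{equation}
which gives (b) and the bound on $p_v$. Since $\rho'$ is concave and $\rho'(0)=0$, we have $t\rho'(t)\leq2\rho(t)$, so~\eqref{stationary} also gives $\gamma\cdot p\geq2F(p)$. As $\bar p^TA\bar p\leq\sum_vd_v\bar p_v^2=W$, we have $2F(\bar p/(1+\eps))\geq W/(1+\eps)-2\tau W$, and (a) follows.

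By summing over pairs of classes, it suffices to prove (c) with $\tau$ in place of $m\tau$ when each of $x$ and $y$ is supported on one class. This is immediate if $\min\{|x|,|y|\}\leq\tau$, so assume otherwise. Let $S=\{v:x(N(v))\leq2|x|/3\}$. The ends of a hard edge inside a class have a common neighborhood of $x$-weight at most $\Gamma e^{\Gamma/\tau}/\log d\leq|x|/3$, so one of them lies in $S$. Thus $x^THx\leq2x(S)|x|$, while $x^TAx\leq|x|^2-x(S)|x|/3$. Hence $x^TKx\leq|x|^2$, and likewise $y^TKy\leq|y|^2$. The second derivative of $F$ at $p$ in the direction $h=x/|x|-y/|y|$ is nonpositive, so
\[
2-\frac{2x^TKy}{|x||y|}\geq h^TKh\geq-\tau\sum_{v:p_v>0}\frac{h_v^2}{p_v}\geq-\tau\left(\frac1{|x|}+\frac1{|y|}\right).
\]
Since $K\geq(1+\eps)H$ entrywise, (c) follows.
\end{proof}

Fix this vector $p$, let $V_0$ be its support, and let $Q=\gamma\cdot p$. Note that $|p|\leq Q$ and $|V|\leq2\Gamma dQ$.

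\subsection{Adding one vertex}

\begin{definition}
A set $Z\subseteq V_0$ is \textit{admissible} if it spans no hard edge and $|Z|\leq Q$. A vector $y\geq0$ supported on $V_0$ is \textit{compatible} with $Z$ if it vanishes on $\bigcup_{z\in Z}B_z$. Let $\ex_v(y)=(y(N(v))-\gamma_v)_+$ and $\eta(t)=t\log t-t+1$, and define
\begin{align*}
\mathcal E_Z(y)&=\Lambda(Q-\gamma\cdot y)+\Lambda'\sum_vp_v\ex_v(y)^2+\sum_{z\in Z}\left(\Lambda^2\ex_z(y)^2+\sigma y(N(z))\right),\\
\Psi(Z)&=\min\Big\{\mathcal E_Z(y)+\sigma\sum_{v\in V_0}p_v\,\eta(y_v/p_v):y\text{ is compatible with }Z\Big\}.
\end{align*}
\end{definition}

The function $\mathcal E_Z$ is convex. Taking $y=p$ shows that $\Psi(\varnothing)\leq0$.

For the rest of this subsection, fix an admissible set $Z$ and let $y$ attain $\Psi(Z)$. Since $\eta'(0)=-\infty$, the coordinate $y_u$ is positive wherever compatibility allows, and there the partial derivative of the objective vanishes. It follows that
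\begin{equation}\label{y bound}
y_u\leq Ce^{-|N(u)\cap Z|}p_u\quad\text{for all }u,\qquad\text{and hence}\qquad\Psi(Z)\geq-\Lambda CQ.
\end{equation}
In particular, $y(N(v))\leq C\Gamma$ for all $v\in V_0$.

We work with functions on the support of $y$, with inner product $\langle g,h\rangle=\sum_uy_ug_uh_u$. Let $\pi_t=\Lambda'p_t+\Lambda^2\one_Z(t)$, and define the positive semidefinite operator
\[
Lh=\sum_{t\in V_0}\pi_t\langle h,\one_{N(t)}\rangle\one_{N(t)}.
\]
For $z\in V_0$, let $h_z$ minimize $\langle h,Lh\rangle$ subject to
\begin{equation}\label{box}
h=-1\text{ on }B_z,\qquad0\leq h\leq1/\eps\text{ outside }B_z,\qquad\langle h,\one\rangle\leq0.
\end{equation}
These constraints give $\|h_z\|^2\leq(1+1/\eps)y(B_z)$. Multiplying $y$ by $1+h_z$ empties $B_z$ and moves some of its weight elsewhere. The next lemma shows that this usually has little effect on $\mathcal E_Z$ beyond first order.

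\begin{lemma}\label{compensation}
We have $\sum_zy_z\langle h_z,Lh_z\rangle\leq\eps^2Q/(160\Gamma)$.
\end{lemma}
\begin{proof}
Let $\mu_z\geq0$ be a Lagrange multiplier for the last constraint in~\eqref{box}. Thus $\mu_z\langle h_z,\one\rangle=0$, and $h_z$ minimizes $\langle Lh_z+\mu_z,h\rangle$ subject to the other constraints. Put $\psi_z=(-Lh_z-\mu_z)_+$ and $\vartheta_z=(1+\eps)\one_{B_z}-\one$. Then
\[
\langle h_z,Lh_z\rangle=\langle Lh_z+\mu_z,h_z\rangle\leq\langle\psi_z,\one_{B_z}\rangle-\eps^{-1}\langle\psi_z,\one-\one_{B_z}\rangle=\eps^{-1}\langle\psi_z,\vartheta_z\rangle.
\]
Let $\delta>0$ be small. Since $L$ preserves nonnegativity, $\psi_z\leq L\one_{B_z}$, so the function $\xi_z=\psi_z/(L\one_{B_z}+\delta)$ takes values in $[0,1]$. We write $\psi_z=\delta\xi_z+\xi_zL\one_{B_z}$ and use $\langle\xi_z,\vartheta_z\rangle\leq y(B_z)$ to obtain
\begin{equation}\label{localize}
\sum_zy_z\langle\psi_z,\vartheta_z\rangle\leq O(\delta Q)+\sum_{t\in V_0}\pi_t\sum_zx^t_z\langle\xi_z\one_{N(t)},\vartheta_z\rangle,\qquad\text{where }x^t_z=y_z\,y(B_z\cap N(t)).
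\end{equation}
Note that $|x^t|\leq(C\Gamma)^2$ and $x^t\leq C^2\Gamma p$.

Fix $t\in V_0$. We claim that there are functions $g_1,\dots,g_J:N(t)\to[0,1]$, with $J$ depending only on $\delta,\eps,k,M$, such that each $\xi_z\one_{N(t)}$ is within $O(\delta)$ of some $g_j$ in $L^1(y)$. The kernel of $L$ is $L(u,u')=\pi(N(u)\cap N(u'))$. By Lemma~\ref{spread}(b) and~\eqref{y bound}, we have $y_u\pi(N(u))^2=O(p_u)$. So the squared Hilbert--Schmidt norm of the operator $h\mapsto\one_{N(t)}Lh$ is
\[
\sum_{u\in N(t)}y_u\sum_{u'}y_{u'}L(u,u')^2\leq C\Gamma\sum_{u\in N(t)}y_u\pi(N(u))^2=O(1).
\]
This operator therefore has $O(\delta^{-4})$ singular values greater than $\delta^2$. Since $\|h_z\|$ and $\|\one_{B_z}\|$ are $O(1)$, the functions $\one_{N(t)}Lh_z$ and $\one_{N(t)}L\one_{B_z}$ are covered by boundedly many balls of radius $O(\delta^2)$ in $L^2(y)$. The same holds in $L^1(y)$, because $y(N(t))=O(1)$. Group the vertices $z$ with $\mu_z\leq\delta^{-2}$ according to their two balls and the value of $\lfloor\mu_z/\delta^2\rfloor$. Pointwise,
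\[
\delta|\xi_z-\xi_{z'}|\leq|Lh_z-Lh_{z'}|+|\mu_z-\mu_{z'}|+|L\one_{B_z}-L\one_{B_{z'}}|,
\]
so one function serves each group. If $\mu_z>\delta^{-2}$, then $\xi_z\leq\delta(Lh_z)^2$, and the zero function serves. This proves the claim.

Split $x^t$ as $\sum_jx^{t,j}$ according to the function $g_j$ assigned to each vertex, and let $y^j_u=y_ug_j(u)$ for $u\in N(t)$ and $y^j_u=0$ otherwise. Applying Lemma~\ref{spread}(c) after dividing both vectors by $C^2\Gamma$, we get
\[
\sum_zx^{t,j}_z\langle g_j,\vartheta_z\rangle=(1+\eps)(x^{t,j})^THy^j-|x^{t,j}||y^j|\leq O(\tau).
\]
Since $\vartheta_z$ takes values in $[-1,1]$ and $|\pi|=O(Q)$, the right side of~\eqref{localize} is at most $O((\delta+J\tau)Q)$. The lemma follows by choosing first $\delta$ and then $\tau$ small enough.
\end{proof}

\begin{lemma}\label{extension}
There is $\eta_0=\eta_0(\eps,k,M,\tau)>0$ with the following property. If $w(Z)\leq(1-\eps)Q$ and $\Psi(Z)\leq4Q$, then there are at least $\eta_0dQ$ vertices $z\notin Z$ such that $Z+z$ is admissible, $|N(z)\cap Z|\leq c_z-1$, and $\Psi(Z+z)\leq\Psi(Z)+\eps/10$.
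\end{lemma}
\begin{proof}
Write $\ex_v$ for $\ex_v(y)$, and let $S=\{v:y_v>0\text{ and }|N(v)\cap Z|<c_v\}$. Every edge between $Z$ and the support of $y$ is soft, and so lies inside a class. Hence
\[
w(Z)+\Gamma\sum_{z\in Z}\ex_z\geq\sum_{z\in Z}\frac{\gamma_z}{c_z}y(N(z))=\sum_v\frac{\gamma_v}{c_v}y_v|N(v)\cap Z|\geq\gamma\cdot y-\Gamma y(S).
\]
Since $\Lambda\Gamma\ex_z\leq\Lambda^2\ex_z^2+\Gamma^2$, we also have
\[
Q-\gamma\cdot y+\Gamma\sum_{z\in Z}\ex_z\leq\frac{\Psi(Z)+\Gamma^2Q}{\Lambda}\leq\frac{\eps Q}2.
\]
Together these give $y(S)\geq\eps Q/(2\Gamma)$.

By~\eqref{y bound}, we have $\Lambda'\sum_vp_v\ex_v^2\leq(4+\Lambda C)Q$, and so $\sum_vy_v\Lambda^2\ex_v^2\leq\eps^2Q/(160\Gamma)$. By Lemma~\ref{compensation} and Markov's inequality, the vertices $z\in S$ with
\[
\Lambda^2\ex_z^2+\langle h_z,Lh_z\rangle\leq\eps/20
\]
have $y$-weight at least $\eps Q/(4\Gamma)$. As $y_z\leq C\Gamma e^{\Gamma/\tau}/d$ and $|Z|\leq Q$, at least $\eta_0dQ$ of them lie outside $Z$.

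For such a vertex $z$, the set $Z+z$ is admissible, because $y_z>0$ and $|Z|\leq(1-\eps)Q$. The vector $y'=(1+h_z)y$ is compatible with $Z+z$, and $y'(N(z))\leq y(N(z))\leq2\Gamma$ by~\eqref{box}. We expand the objective for $Z$ around $y$. The linear term vanishes, and we bound the remainder using $(s+t)_+^2\leq s_+^2+2s_+t+t^2$ and $\eta(1+t)\leq t^2$. Adding the two new terms for $z$, we obtain
\[
\Psi(Z+z)-\Psi(Z)\leq\langle h_z,Lh_z\rangle+\sigma\|h_z\|^2+\Lambda^2\ex_z^2+2\sigma\Gamma\leq\frac\eps{20}+\frac{5\sigma\Gamma}\eps=\frac\eps{10}.\qedhere
\]
\end{proof}

\subsection{Removing the soft edges}

If the vertices of $P_i$ have $c_v=c\geq2$, let $\lambda_i=d^{-(1-\eps/2)/(c-1)}$. If they have $c_v=1$, let $\lambda_i=0$. In both cases,
\begin{equation}\label{lambda}
\lambda_i\,\omega(G[P_i])\leq d^{-\eps/(2k)}.
\end{equation}
For admissible $Z$, with the convention $0^0=1$, let
\[
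R(Z)=\frac1d\sum_{u\in V}|N(u)\cap Z|^2,\qquad b(Z)=e^{-R(Z)}\prod_i\lambda_i^{e(Z\cap P_i)},\qquad\nu(Z)=b(Z)\,d^{-\Psi(Z)}.
\]
Let $\Xi$ be the total $\nu$-weight of the admissible sets, so that $\Xi\geq\nu(\varnothing)\geq1$. The number of admissible sets is at most $d^Q(1+1/d)^{|V|}\leq d^{2Q}$.

\begin{lemma}\label{counting}
The admissible sets $Z$ with $w(Z)\leq(1-2\eps)Q$ have total $\nu$-weight at most $2d^{-\eps^2Q/(4\Gamma)}\,\Xi$.
\end{lemma}
\begin{proof}
The sets with $\Psi(Z)>3Q$ contribute at most $d^{-Q}$. Let $\mathcal F_j$ be the family of admissible sets with $w(Z)\leq(1-2\eps)Q+j\Gamma$ and $\Psi(Z)\leq3Q+j$. If $0\leq j\leq\eps Q/\Gamma$, then Lemma~\ref{extension} applies to every $Z\in\mathcal F_j$. Moreover,
\[
R(Z+z)-R(Z)\leq M+\frac2d\sum_{u\in N(z)}|N(u)\cap Z|,
\]
and the second term sums over $z$ to at most $2M^2dQ$. So this difference exceeds $(\eps/10)\log d$ for only $O(dQ/\log d)$ vertices $z$. It follows that at least $\eta_0dQ/2$ vertices $z$ satisfy $Z+z\in\mathcal F_{j+1}$ and $\nu(Z+z)\geq d^{-1+\eps/2-\eps/5}\nu(Z)$. Each set arises as $Z+z$ in at most $Q$ ways, so $\nu(\mathcal F_{j+1})\geq d^{\eps/4}\nu(\mathcal F_j)$. Iterating gives $\nu(\mathcal F_0)\leq d^{-\eps^2Q/(4\Gamma)}\,\Xi$.
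\end{proof}

The factor $d^{-\Psi(Z)}$ couples the vertices of $Z$ in a complicated way. We now replace it with an average of products, which lets us use Theorem~\ref{MS}.

\begin{proof}[Proof of Proposition~\ref{cell}]
Let $s=\sigma\log d$, and let $\mathbb Q$ be the law of a vector $X$ of independent Poisson variables with means $sp_v$. For admissible $Z$, let
\[
\Theta(Z)=\sum_{X\text{ compatible with }Z}\mathbb Q(X)\,d^{-\mathcal E_Z(X/s)}.
\]
We claim that
\begin{equation}\label{theta}
e^{-O(Q)}d^{-\Psi(Z)}\leq\Theta(Z)\leq d^{-\Psi(Z)}.
\end{equation}
By the Gibbs variational principle, $-\log\Theta(Z)$ is the minimum, over all laws of a compatible vector $X$, of $(\log d)\,\E\,\mathcal E_Z(X/s)$ plus the relative entropy of the law with respect to $\mathbb Q$. A law with mean $sy$ has relative entropy at least $s\sum_vp_v\eta(y_v/p_v)$, with equality for independent Poisson variables. Since $\mathcal E_Z$ is convex, Jensen's inequality gives the upper bound in~\eqref{theta}. For the lower bound, take independent Poisson variables with mean $sy$, where $y$ attains $\Psi(Z)$. Then $\E\ex_v(X/s)^2\leq\ex_v(y)^2+y(N(v))/s$, so $\E\,\mathcal E_Z(X/s)\leq\mathcal E_Z(y)+O(Q/s)$.

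Now choose an admissible set $Z$ and a compatible vector $X$ with probability proportional to $b(Z)\mathbb Q(X)d^{-\mathcal E_Z(X/s)}$. By~\eqref{theta}, each $Z$ has probability at most $e^{O(Q)}\nu(Z)/\Xi$. Lemma~\ref{counting} therefore gives $\E\,w(Z)\geq(1-3\eps)Q$. By~\eqref{y bound} we also have $\E\,e^{R(Z)}\leq d^{O(Q)}$, so $\E R(Z)=O(Q\log d)$.

It remains to bound $\E\,e(Z)$. Condition on $X$. The probability $\phi(Z)$ of an admissible set is then proportional to $b(Z)\prod_{z\in Z}\kappa_z$ for some numbers $\kappa_z\in[0,1]$, and we set $\phi=0$ on all other sets. Fix $u\in V$ and a class $P_i$, and let $T=N(u)\cap P_i$. Given $Y$ with $\phi(Y)>0$ and $|Y|\leq Q-2$, put $\zeta_z=\phi(Y+z)/\phi(Y)\leq1$ for $z\in T\setminus Y$. For distinct $z,z'\in T\setminus Y$, the probability $\phi(Y+z+z')$ is at most $\lambda_i\zeta_z\zeta_{z'}\phi(Y)$ if they are adjacent, and at least $e^{-2M}\zeta_z\zeta_{z'}\phi(Y)$ otherwise. By Theorem~\ref{MS} and~\eqref{lambda}, with sums over ordered pairs in $T\setminus Y$,
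\[
\sum_{zz'\in E(G)}\phi(Y+z+z')\leq\lambda_i|\zeta|^2\phi(Y)\leq d^{-\eps/(2k)}\Big(e^{2M}\sum_{z\neq z'}\phi(Y+z+z')+\sum_z\phi(Y+z)\Big).
\]
Summing over $Y$ and averaging over $X$ gives $\E\,e(Z\cap T)\leq e^{2M}d^{-\eps/(2k)}\,\E|Z\cap T|^2$.

Every edge spanned by $Z$ is soft, so it lies in $T$ for at least $d/\log d$ choices of $(u,i)$. Hence
\[
\E\,e(Z)\leq e^{2M}d^{-\eps/(2k)}(\log d)\,\E R(Z)\leq\eps Q/\Gamma.
\]
Deleting one end of each edge of $G[Z]$ leaves an independent set of expected weight at least $(1-4\eps)Q\geq(1-6\eps)W$, as required.
\end{proof}

\section{Smaller cliques}\label{uniform section}

In this section we prove Theorem~\ref{uniform}. The covering argument in Lemma~\ref{compensation} is too expensive when $k$ grows with $d$, so we instead treat the classes one at a time.

\subsection{An independent set together with a sample}

Let $P\subseteq V(G)$ and $\beta,\theta>0$. Let $\lambda$ and $\kappa$ be nonnegative vectors, with $\kappa$ supported on $P$. Consider the pairs $(X,Z)$ of nonnegative integer vectors for which the support $I$ of $Z$ is independent, and choose one with probability proportional to
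\begin{equation}\label{gibbs}
\prod_v\frac{\lambda_v^{X_v}\kappa_v^{Z_v}}{X_v!\,Z_v!}\cdot\exp\Big(-\beta e(X)-\theta\sum_vZ_vX(N(v))\Big).
\end{equation}
Define
\[
a_v=\lambda_ve^{-\beta X(N(v))-\theta Z(N(v))}\qquad\text{and}\qquad\zeta_v=\kappa_ve^{-\theta X(N(v))}\one\{Z(N(v))=0\}.
\]
Comparing the weights of two pairs that differ by one in a single coordinate gives the standard identities (see~\cite{NZ})
\begin{equation}\label{GNZ}
\E[X_vg(X,Z)]=\E[a_vg(X+\one_v,Z)],\qquad\E[Z_vg(X,Z)]=\E[\zeta_vg(X,Z+\one_v)]
\end{equation}
for all $g\geq0$.

\begin{lemma}\label{moments}
Let $N\subseteq V(G)$, let $h,q>0$, and let $K\geq2$ and $1\leq J\leq K$ be integers.
\begin{enumerate}[(a)]
\item The probability that $X(N)\leq K$ and some $S\subseteq N$ satisfies $a(S)\geq h$ and $2e(a\one_S)\leq q\,a(S)^2$ is at most $(2Ke^{\beta qJ/2}/h)^J$.
\item $\E[\zeta(N)^2\one\{Z(N)\leq K\}]\leq4K^2\omega(G[P])$.
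\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the sum of $a_{v_1}\cdots a_{v_J}e^{-\beta\ell}$ over all $(v_1,\dots,v_J)\in N^J$, where $\ell$ is the number of pairs $i<j$ with $v_iv_j\in E(G)$. Applying~\eqref{GNZ} $J$ times gives
\[
\E[\Sigma\,\one\{X(N)\leq K\}]=\E\Big[J!\tbinom{X(N)}{J}\one\{X(N)\leq K+J\}\Big]\leq(2K)^J.
\]
On the event in (a), restricting the sum to $S^J$ and using Jensen's inequality gives $\Sigma\geq h^Je^{-\beta qJ^2/2}$. This proves (a).

By Theorem~\ref{MS}, $\zeta(N)^2\leq\omega(G[P])\sum\zeta_z\zeta_{z'}$, where the sum is over equal or nonadjacent $z,z'\in N$. By two applications of~\eqref{GNZ}, the expectation of this sum times $\one\{Z(N)\leq K\}$ is at most $(K+2)^2$, which proves (b).
\end{proof}

\subsection{Treating one class}

From now on, $D$ is sufficiently large and $\theta=1000\log D$.

\begin{lemma}\label{stage}
Let $\theta^3\leq b\leq D$ and $\beta=\theta^2/b$. Let $G$ have maximum degree at most $e^{20D}$, and let $P\subseteq V(G)$ satisfy $\omega(G[P])\leq e^{b/32}$. Suppose that $D^{-100}\leq\mu_v\leq D$ for all $v$ and that $\mu_v=\beta D/\theta$ on $P$. Put $U(x)=\mu\cdot x-\beta e(x)$. If $0\leq n_v\leq e^{-3D}$ for all $v$, then there are an independent set $I\subseteq P$ and a vector $n'$ vanishing on $P\cup N(I)$ such that $0\leq n'_v\leq e^{\mu_v}n_v$ for all $v$ and
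\[
U(n')+12D|I|\geq(1-4\beta)U(n).
\]
\end{lemma}
\begin{proof}
Note that $1/D\leq\beta\leq1/\theta$. Replacing $n$ by the multiple $tn$, $0\leq t\leq1$, that maximizes $U$, we may assume $\mu\cdot n\leq2U(n)$. Thus $|n|\leq2D^{100}U(n)$. Choose $(X,Z)$ as in~\eqref{gibbs}, with $\lambda_v=e^{\mu_v}n_v$ for all $v$ and $\kappa_z=e^{3D}n_z\leq1$ for $z\in P$.

Compare this law with that of independent Poisson variables $X_v$ and $Z_z$ with means $n_v$ and $e^{-D}n_z$. Its density is $\Xi^{-1}\exp(U(X)+4D|Z|-\theta\sum_vZ_vX(N(v)))$ on the event that $I$ is independent, for some constant $\Xi$. Restricting to $Z=0$ and using Jensen's inequality gives $\log\Xi\geq U(n)-e^{-D}|n|$. Since relative entropy is nonnegative, $\E U(X)+4D\,\E|Z|\geq\log\Xi$. By~\eqref{GNZ}, we have $\E U(X)=A-B$, where $A=\E[\mu\cdot a]$ and $B=\beta e^{-\beta}\E\,e(a)$. Thus
\begin{equation}\label{free energy}
A-B+4D\,\E|Z|\geq U(n)-e^{-D}|n|.
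\end{equation}
We will take $n'$ to be a multiple of $a$ outside $P\cup N(I)$, so we need to show that $a$ has little weight on that set. We claim that
\begin{equation}\label{two bounds}
\E\,a(P\setminus N(I))\leq\E|Z|+e^{-\theta}|n|\qquad\text{and}\qquad\E\,a(N(I))\leq\E|Z|+e^{-\theta}(\E|a|+|n|).
\end{equation}
Let $u\in P\setminus N(I)$. If $X(N(u))\leq2D/\theta$, then $a_u\leq e^Dn_u\leq\zeta_u$. Otherwise $a_u\leq e^{-\beta D/\theta}n_u\leq e^{-\theta}n_u$. Since $\E|\zeta|=\E|Z|$, the first bound follows.

For the second bound,~\eqref{GNZ} gives
\[
\E\,a(N(I))\leq\E\sum_ua_uZ(N(u))=e^{-\theta}\,\E\sum_u\sum_{z\in N(u)}a_u\zeta_z.
\]
Let $K=\lceil D^3\rceil$. Call a vertex $v$ \textit{crowded} if $X(N(v))+Z(N(v))>K$, and \textit{heavy} if $a(N(v))>e^{\theta/2}$. We split the pairs $(u,z)$ on the right into three types.

First, if $u$ or $z$ is crowded, then $a_u\zeta_z\leq e^{D-\beta K}n_u$. These pairs contribute at most $e^{21D-D^2}|n|$.

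Second, suppose that $z$ is not crowded and $u$ is not heavy. Let $S_z$ be the set of neighbors of $z$ that are not heavy. If $a(S_z)\geq Ke^{\theta/2}$, then $2e(a\one_{S_z})\leq a(S_z)^2/K$. By Lemma~\ref{moments}(a) with $N=N(z)$, $J=K$, and $q=1/K$, the probability that this happens and $z$ is not crowded is at most $e^{-D^2}$. So these pairs contribute at most $e^{21D-D^2}|n|+Ke^{-\theta/2}\E|\zeta|$, and the last term is at most $\E|Z|$.

Third, let $\mathcal H_u$ be the event that $u$ is heavy and not crowded. Assume $n_u>0$, and let $\PP_u$ be the measure with density $a_u/\E a_u$. This measure is again of the form~\eqref{gibbs}, with $a$ and $\zeta$ replaced on $N(u)$ by $e^{-\beta}a$ and $e^{-\theta}\zeta$. Apply Lemma~\ref{moments}(a) to it with $N=N(u)$, $h=e^{\theta/2-\beta}$, $q=1$, and $J=\lceil\theta/(4\beta)\rceil$. We get $\PP_u[\mathcal H_u]\leq e^{-\theta J/4}\leq e^{-b/16}$. By the Cauchy--Schwarz inequality and Lemma~\ref{moments}(b), the contribution of $u$ is at most
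\[
\E a_u\cdot\E_u[e^{-\theta}\zeta(N(u))\one_{\mathcal H_u}]\leq\E a_u\cdot2Ke^{b/64}e^{-b/32}\leq e^{-\theta}\E a_u.
\]
This proves~\eqref{two bounds}.

Let $a'$ be obtained from $a$ by setting its coordinates in $P\cup N(I)$ to zero, and let $A'=\E[\mu\cdot a']$. Since $e^{-\theta}=D^{-1000}$, the bounds~\eqref{two bounds} give $A-A'\leq2D\,\E|Z|+\beta A+2De^{-\theta}|n|$. Combining this with~\eqref{free energy} and $|n|\leq2D^{100}U(n)$, we get
\[
A'-(1-\beta)B+6D\,\E|Z|\geq(1-2\beta)U(n).
\]
Let $t=(1-\beta)e^{-\beta}$ and $n'=ta'$. Then $\E U(n')\geq t(A'-(1-\beta)B)$, so $\E U(n')+6D\,\E|Z|\geq(1-4\beta)U(n)$. Finally, $\E[Z_z(Z_z-1)]=\E[\zeta_zZ_z]\leq\E Z_z$ and $\one\{z\in I\}\geq Z_z-\binom{Z_z}2$, so $\E|Z|\leq2\E|I|$. Hence some outcome has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{uniform}}

We first treat the vertices whose degrees have comparable logarithms.

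\begin{lemma}\label{rung}
Let $G$ have no isolated vertices. Let $b_v$ be the least power of two that is at least $\theta^3+32\log\omega(v)$, and let $V_D$ be the set of vertices with $e^{10D}\leq d(v)<e^{20D}$ and $b_v\leq D$. Let $x_v=D/(b_vd(v))$ for $v\in V_D$, and let $x_v=0$ otherwise. Then $G$ has an $(x/6000)$-coloring.
\end{lemma}
\begin{proof}
We use Lemma~\ref{reduction} with $\eps=1/10$ and $k=D$, so that $M=(100D)^{100}$. Restrict $G$ and $x$ to a subset of $V_D$ on which $w$ varies by a factor of at most $M$. After rounding the weights down to powers of two, it suffices to find an independent set of weight at least $w\cdot x/1500$. Let $s_v=\sqrt{w_vb_v}$ and
\[
F(y)=D\,w\cdot y-\sum_{uv\in E(G)}s_us_vy_uy_v.
\]
For $y=x$, the edge sum is at most $\frac12\sum_vd(v)s_v^2x_v^2=\frac D2w\cdot x$. Hence $F(x)\geq\frac D2w\cdot x$.

Partition the vertices into classes $P_1,\dots,P_m$ on which $(w_v,b_v,s_v)$ has a constant value $(w_i,b_i,s_i)$, ordered so that $s_1\geq\dots\geq s_m$. Let $\beta_i=\theta^2/b_i$. There are at most $\theta/4$ distinct weights, so $m\leq\theta^2$ and $\sum_i\beta_i\leq(\theta/4)(2/\theta)=1/2$.

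Start with $y^0=x$. At step $i$, consider the subgraph induced by the vertices of $P_i\cup\dots\cup P_m$ that have no neighbor in the sets $I_1,\dots,I_{i-1}$ chosen so far. Apply Lemma~\ref{stage} to this subgraph, with $b=b_i$, with $P$ the set of its vertices in $P_i$, and with
\[
n_v=\frac{s_v\,y^{i-1}_v}{\sqrt{w_i\beta_i}}\qquad\text{and}\qquad\mu_v=\frac{D\theta}{b_v}\cdot\frac{s_v}{s_i}.
\]
These choices make $w_iU(n)=F(y^{i-1})$. Let $I_i$ be the resulting independent set, and obtain $y^i$ from $n'$ by the same change of variables.

We check the hypotheses of the lemma. We have $\mu_v=\beta_iD/\theta$ on $P_i$, and $D^{-100}\leq(2MD)^{-1/2}\leq\mu_v\leq D/\theta^2$ throughout. Since $m\leq\theta^2$, each coordinate grows by a factor of at most $e^D$ over all steps. Therefore $n_v\leq(b_i/\theta)e^Dx_v\leq e^{-3D}$.

We conclude that $F(y^i)+12D\,w(I_i)\geq(1-4\beta_i)F(y^{i-1})$ for each $i$. The set $I=\bigcup_iI_i$ is independent and $y^m=0$, so
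\[
12D\,w(I)\geq F(x)\prod_i(1-4\beta_i)\geq e^{-4}\frac D2\,w\cdot x.
\]
Since $24e^4<1500$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Let $D_0$ be a large absolute constant, and let $D_j=2^jD_0$. Independently for each $j\geq0$, choose a random independent set $I_j\subseteq V_{D_j}$ with exactly the marginals given by Lemma~\ref{rung}. If $v\in V_{D_j}$ and $i\geq j+2$, then $d(v)\leq e^{5D_i}$, so each neighbor of $v$ lies in $I_i$ with probability at most $D_ie^{-10D_i}\leq1/(2d(v))$. Take the sets $I_j$ with $j$ even, and delete each vertex that has a neighbor in a later one of these sets. The result is independent, and each of the marginals falls by a factor of at most two. Do the same for odd $j$.

Let a third independent set consist of the vertices that precede all their neighbors in a uniformly random ordering. It contains each vertex $v$ with probability $1/(d(v)+1)$. Choose one of the three sets uniformly at random.

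If $e^{10D_j}\leq d(v)<e^{20D_j}$, then $D_j/b_v$ is within an absolute constant factor of
\[
\frac{\log d(v)}{\log\omega(v)+(\log\log d(v))^3}.
\]
So for small $c_0$, the first two sets meet the demands of the vertices in $\bigcup_jV_{D_j}$. For every other vertex, the displayed ratio is bounded by an absolute constant, and the third set meets its demand.
\end{proof}

\end{document}
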